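\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{A trace argument for semi-regular $2$-representation-finite star algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacobsen, Sand\o y and Vaso showed that if the bipartite graph of a
$2$-representation-finite quadratic monomial algebra is semi-regular, then its
parameters satisfy a Diophantine condition. In this article we obtain their theorem
from the trace of one $3\times3$ matrix. We also reprove that the graph is reflexive,
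and we give a computer-free proof of their classification which applies to all
semi-regular graphs and in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Background}
The $n$-representation-finite algebras \cite{Iya11,IO11} play the role of the path
algebras of Dynkin quivers in higher Auslander--Reiten theory. Sand\o y and Thibault
\cite{ST24} studied those which are quadratic monomial. For $n=2$ they found that the
quiver must be a \emph{star quiver} $S_{(r,s)}$, with arrows
\[
x_i\xrightarrow{\ a_i\ }z\xrightarrow{\ b_j\ }y_j
\qquad(1\leq i\leq r,\ 1\leq j\leq s),
\]
where $r,s\geq1$. A bound quiver algebra $\Lambda=\K S_{(r,s)}/\mathrm{I}$ is called an
\emph{$(r,s)$-star algebra}. Jacobsen, Sand\o y and Vaso \cite{JSV24} encode it by the
bipartite graph on $X=\{x_1,\dots,x_r\}$ and $Y=\{y_1,\dots,y_s\}$ in which
$x_i\sim y_j$ exactly when $a_ib_j\notin\mathrm{I}$. We denote this graph by
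$B_\Lambda$; in their notation it is $\overline{B_\Lambda}$. It is \emph{semi-regular
of bidegree $(\Sigma_1,\Sigma_2)$} if each $x_i$ has degree $\Sigma_1$ and each $y_j$
has degree $\Sigma_2$.

\subsubsection*{Main results}
Our first aim is a short proof of the main theorem of \cite{JSV24}.

\begin{thm}[{\cite[Theorem 1.1]{JSV24}}; see Theorem \ref{thm:trace}]\label{thm:A}
Let $\Lambda$ be a $2$-representation-finite $(r,s)$-star algebra such that
$B_\Lambda$ is semi-regular of bidegree $(\Sigma_1,\Sigma_2)$. Then
\begin{enumerate}
\item[(a)] $r\Sigma_1=s\Sigma_2$, and
\item[(b)] $p:=\Sigma_1\Sigma_2+r+s-r\Sigma_1$ belongs to $\{1,2,3,4\}$.
\end{enumerate}
\end{thm}

The reason is that the Nakayama functor acts on the dimension vectors which are
constant on $X$ and on $Y$ as a nontrivial rotation of $3$-space, and this rotation has
trace $3-p$. The whole argument is Lemma \ref{lem:order} together with the proof of
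Theorem \ref{thm:trace}. It starts from the definition of
$2$-representation-finiteness used in \cite{JSV24} and needs only linear algebra.

The original proof replaces $\Lambda$ by a one-point extension $\Gamma$ with the same
trivial extension. It transfers the twisted fractional Calabi--Yau property to $\Gamma$
by means of \cite{HI11,CDIM20}, factors the Coxeter polynomial of $\Gamma$, and excludes
$p=0$ by a further computation. That last computation \cite[Section 4.4]{JSV24} already
uses a three-dimensional invariant subspace for $\Gamma$, and it is the closest
precursor of our argument. We observe that $\Lambda$ itself has such a subspace, and
that the trace on it makes the other steps unnecessary. The bound on the trace is the
one behind the crystallographic restriction.

Our second aim is to derive the classification by hand. Subdividing a graph means
placing one new vertex on each edge.

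\begin{thm}[see Appendix \ref{app}]\label{thm:B}
Let $\Lambda$ be a $2$-representation-finite star algebra. If $B_\Lambda$ is
semi-regular or edge-transitive, then it is one of the following:
\begin{enumerate}
\item[(a)] two vertices without an edge;
\item[(b)] the cycle $C_8$;
\item[(c)] the Heawood graph or its bipartite complement;
\item[(d)] the subdivision of $K_{3,3}$ or its bipartite complement;
\item[(e)] the subdivision of $K_5$ or its bipartite complement.
\end{enumerate}
If $B_\Lambda$ is regular, then it is one of (a)--(c).
\end{thm}

For regular and edge-transitive graphs in characteristic zero this is
\cite[Theorem 1.2]{JSV24}, where the two subdivisions are called G-9P730 and G-9P731.
The proof there uses the classification of reflexive regular bipartite graphs
\cite{KS14}, a census of edge-transitive graphs and the software QPA. We use a single
obstruction instead, namely long complexes of matrices supported alternately on edges
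and non-edges. That the listed graphs do occur in characteristic zero is checked in
\cite{ST24,JSV24}, and we do not reprove this converse.

\subsubsection*{Applications}
A bipartite graph is \emph{reflexive} if at most one of its eigenvalues, counted with
multiplicity, exceeds $2$. It is a \emph{Salem graph} if exactly one does. A second
trace computation gives the remaining theorem in the introduction of \cite{JSV24},
without its assumption on the characteristic.

\begin{thm}[cf.\ {\cite[Theorem 1.3]{JSV24}}; see Section \ref{sec:spectrum}]\label{thm:C}
Under the hypotheses of Theorem \ref{thm:A}, the graph $B_\Lambda$ is reflexive. It is
a Salem graph exactly when $(r,s)\notin\{(1,1),(4,4)\}$.
\end{thm}

\subsubsection*{Outline of the paper}
Section \ref{sec:background} fixes notation and recalls known facts. In Section
\ref{sec:semiregular} we prove Theorems \ref{thm:A} and \ref{thm:C}. Section
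\ref{sec:chains} sets up the obstruction, and Appendix \ref{app} contains the case
analysis for Theorem \ref{thm:B}.

\section{Background}\label{sec:background}

\subsection{Conventions and notation}
The field $\K$ is algebraically closed, of any characteristic. Modules are
finite-dimensional right modules, $D$ is the $\K$-dual, and paths are composed from
left to right. A \emph{non-edge} of a bipartite graph on $X\cup Y$ is a non-adjacent
pair with one vertex in each class, and \emph{non-neighbours} of a vertex are always
taken in the opposite class. The \emph{bipartite complement} interchanges edges and
non-edges.

Throughout, $\Lambda$ is an $(r,s)$-star algebra, so its global dimension is at most
$2$. We write $P_v$ and $I_v$ for the indecomposable projective and injective modules at
a vertex $v$. The dimension vector $[M]$ of a module $M$ is regarded as an element of
the real vector space with basis $X\cup\{z\}\cup Y$. Counting paths gives
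\begin{equation}\label{eq:dim}
\begin{aligned}
{}[P_{x_i}]&=x_i+z+\sum_{y_j\sim x_i}y_j, & [P_z]&=z+\sum_jy_j, & [P_{y_j}]&=y_j,\\
{}[I_{x_i}]&=x_i, & [I_z]&=z+\sum_ix_i, & [I_{y_j}]&=y_j+z+\sum_{x_i\sim y_j}x_i.
\end{aligned}
\end{equation}

\subsection{Higher-dimensional homological algebra}
Let $\nu$ be the derived Nakayama functor and $\nu_2=\nu\circ[-2]$. As in \cite{JSV24}
and \cite[Proposition 2.6]{HIO14}, the algebra $\Lambda$ is
\emph{$2$-representation-finite} if for each vertex $v$ there are $k\geq0$ and a vertex
$u$ with $\nu_2^{-k}P_v\simeq I_u$.

The vectors $[P_v]$ form a basis, and so do the vectors $[I_v]$. Both $\nu$ and $\nu_2$
act on dimension vectors by the linear automorphism $N$ with
\[
N[P_v]=[I_v]\qquad\text{for all }v.
\]
Thus $-N$ is the Coxeter transformation. The next fact is known, see for instance
\cite[Section 6]{DN25}, and we include its proof.

\begin{lem}\label{lem:order}
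If $\Lambda$ is $2$-representation-finite, then $N$ has finite order.
\end{lem}

\begin{proof}
If $\nu_2^{-k}P_v\simeq I_u$, then $N^{-(k+1)}[P_v]=[P_u]$. Repeating this, we see that
the sequence $(N^{-m}[P_v])_{m\geq0}$ lies in the finite set $\{[P_u]\}_u$ infinitely
often. Two of its terms therefore agree. So each basis vector $[P_v]$ is fixed by a
positive power of $N$.
\end{proof}

The following two results are not used for Theorem \ref{thm:A}. We write
$\tau_2=D\operatorname{Ext}^2_\Lambda(-,\Lambda)$.

\begin{prop}\label{prop:known}
Let $\Lambda$ be $2$-representation-finite.
\begin{enumerate}
\item[(a)] \cite[Proposition 1.3]{Iya11}, \cite[Proposition 0.2]{HI11} Each $I_v$ is
sent to a projective module by some power of $\tau_2$. Hence $\tau_2^n(D\Lambda)=0$ for
large $n$.
\item[(b)] \cite[Lemmas 4.16 and 4.24]{ST24} Either $r=s=1$ and $B_\Lambda$ has no
edge, or every vertex of $B_\Lambda$ has at least two neighbours and at least two
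non-neighbours.
\end{enumerate}
\end{prop}

\section{Semi-regular star algebras}\label{sec:semiregular}

In this section $B_\Lambda$ is semi-regular of bidegree $(\Sigma_1,\Sigma_2)$, and
$p=\Sigma_1\Sigma_2+r+s-r\Sigma_1$.

\subsection{The trace computation}
By Lemma \ref{lem:order}, the following result implies Theorem \ref{thm:A}.

\begin{thm}\label{thm:trace}
We have $r\Sigma_1=s\Sigma_2$. If $N$ has finite order, then $p\in\{1,2,3,4\}$.
\end{thm}

\begin{proof}
Both $r\Sigma_1$ and $s\Sigma_2$ count the edges of $B_\Lambda$. Put $\bx=\sum_ix_i$
and $\by=\sum_jy_j$, and let $V$ be the span of $\bx,z,\by$. Summing $N[P_v]=[I_v]$
over each of $X$, $\{z\}$ and $Y$, we get from \eqref{eq:dim}
\begin{equation}\label{eq:N}
N(\bx+rz+\Sigma_2\by)=\bx,\qquad N(z+\by)=\bx+z,\qquad N\by=\Sigma_1\bx+sz+\by.
\end{equation}
The three arguments are unitriangular with respect to $\bx,z,\by$, and so are the three
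values. Hence $N$ preserves $V$ and $\det(N|_V)=1$. Moreover,
\begin{equation}\label{eq:N2}
Nz=(1-\Sigma_1)\bx+(1-s)z-\by,\qquad N\bx=\bx-rNz-\Sigma_2N\by,
\end{equation}
and therefore
\[
\operatorname{tr}(N|_V)=(1-r+r\Sigma_1-\Sigma_1\Sigma_2)+(1-s)+1=3-p.
\]
An element of finite order in $\mathrm{SL}_3(\mathbb{R})$ preserves an inner product, so
it is a rotation through some angle $\theta$ and has trace $1+2\cos\theta$. Our rotation
is nontrivial, since $N\by\neq\by$. Thus the integer $p=2-2\cos\theta$ satisfies
$0<p\leq4$.
\end{proof}

The same formulas settle the extreme case; compare \cite[Proposition 4.12]{JSV24}.

\begin{cor}\label{cor:four}
If $N$ has finite order and $p=4$, then $r=s=4$.
\end{cor}

\begin{proof}
Here $\theta=\pi$, so $N^2$ is the identity on $V$. The coefficient of $\bx$ is $1+s-p$
in $N\bx$ and $1$ in $N^{-1}\bx$, which gives $s=4$. By \eqref{eq:N} and \eqref{eq:N2},
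the coefficient of $\by$ in $N^2\by$ is $\Sigma_1(r-\Sigma_2)-s+1=1+r-p$, which gives
$r=4$.
\end{proof}

\subsection{The spectrum of the graph}\label{sec:spectrum}
We adapt the classical relation between graph eigenvalues and Coxeter eigenvalues
\cite{AC76}, which also underlies the proof in \cite{JSV24}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $R$ be the $X\times Y$ matrix with entry $1$ at edges and $0$ at non-edges. The
positive eigenvalues of $B_\Lambda$ are the square roots of those of $RR^T$, with the
same multiplicities. The all-ones vector is an eigenvector of $RR^T$ with eigenvalue
$\Sigma_1\Sigma_2$. Let $\alpha\in\mathbb{R}^X$ be an eigenvector orthogonal to it, with
eigenvalue $\mu>0$, and put $\beta=R^T\alpha\in\mathbb{R}^Y$. Then $\beta\neq0$, and
both $\alpha$ and $\beta$ have coordinate sum zero. So \eqref{eq:dim} gives
\[
N(\alpha+\beta)=\alpha,\qquad N\beta=\mu\alpha+\beta.
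\]
Thus $N$ preserves the plane spanned by $\alpha$ and $\beta$, and has trace $2-\mu$ on
it. As $N$ has finite order, this trace is at least $-2$, that is, $\mu\leq4$. Hence
$B_\Lambda$ is reflexive, and it is a Salem graph exactly when $\Sigma_1\Sigma_2>4$.

This inequality fails for $(r,s)=(1,1)$. Otherwise Proposition \ref{prop:known}(b) shows
that it fails exactly when $\Sigma_1=\Sigma_2=2$, and that this happens if $r=s=4$.
Conversely, $\Sigma_1=\Sigma_2=2$ gives $r=s$ and $p=4$, so $r=s=4$ by Corollary
\ref{cor:four}.
\end{proof}

\section{An obstruction to 2-representation-finiteness}\label{sec:chains}

\subsection{Chains of matrices}

\begin{defin}
A \emph{chain} of length $n$ in a bipartite graph on $X\cup Y$ consists of matrices
$F_1,\dots,F_n$ over $\K$ and vertices $v_0,\dots,v_n$ such that
\begin{enumerate}
\item[(i)] the matrices are indexed alternately by $X\times Y$ and $Y\times X$;
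\item[(ii)] they are supported alternately on edges and on non-edges;
\item[(iii)] consecutive products $F_tF_{t+1}$ vanish, and $F_t(v_{t-1},v_t)\neq0$ for
all $t$.
\end{enumerate}
In (i) and (ii) either alternative may come first. The graph is \emph{bounded} if the
lengths of its chains are bounded.
\end{defin}

Boundedness is unaffected by interchanging $X$ and $Y$ or by taking the bipartite
complement.

\begin{prop}\label{prop:bounded}
If $\Lambda$ is $2$-representation-finite, then $B_\Lambda$ is bounded.
\end{prop}

\begin{proof}
We first describe $\tau_2M$ for a module $M$, writing $M_v=Me_v$. Tensoring $M$ with
the standard bimodule resolution of a monomial algebra \cite{Bar97} gives a projective
resolution of length two. Its leftmost map is
\[
\bigoplus_{x_i\not\sim y_j}M_{x_i}\otimes P_{y_j}\longrightarrow
\bigoplus_i(M_{x_i}\otimes P_z)\oplus\bigoplus_j(M_z\otimes P_{y_j}),\qquad
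m\otimes e_{y_j}\mapsto(m\otimes b_j,\ ma_i\otimes e_{y_j}).
\]
Applying $\nu$ to this map and taking the kernel gives $\tau_2M$. Hence $(\tau_2M)_z$
consists of the arrays $(m_{ij})$, with $m_{ij}\in M_{x_i}$, which are supported on
non-edges and satisfy
\begin{equation}\label{eq:tau}
\sum_jm_{ij}=0\ \text{ for all }i,\qquad \sum_im_{ij}a_i=0\ \text{ for all }j.
\end{equation}
The space $(\tau_2M)_{x_h}$ is the subspace on which $m_{ij}=0$ unless $y_j\sim x_h$,
and $a_h$ acts as the inclusion.

Now take a chain. Reversing it and transposing its matrices gives another chain. After
doing so if necessary and dropping at most two matrices, we may write it as
$F_1,G_1,\dots,F_n,G_n$ with vertices $v_0,\dots,v_{2n}$, where each $F_t$ is an
$X\times Y$ matrix supported on non-edges. Say that a family $(m_i)_i$ with
$m_i\in M_{x_i}$ is \emph{killed by $F_t$} if $\sum_iF_t(x_i,y_j)m_ia_i=0$ for all $j$.
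Given such a family, define arrays
\[
m'_h=\bigl(F_t(x_i,y_j)\,G_t(y_j,x_h)\,m_i\bigr)_{i,j}\qquad(1\leq h\leq r).
\]
They satisfy \eqref{eq:tau}, because $F_tG_t=0$ and $(m_i)$ is killed by $F_t$. The
support conditions then give $m'_h\in(\tau_2M)_{x_h}$. If $t<n$, then $(m'_h)$ is killed
by $F_{t+1}$, because $G_tF_{t+1}=0$. If the old family is nonzero at $v_{2t-2}$, then
the new one is nonzero at $v_{2t}$.

Start with $M=\bigoplus_iI_{x_i}$ and all $m_i\neq0$. This family is killed by $F_1$, as
$M_z=0$. After $n$ steps we obtain $\tau_2^nM\neq0$, so Proposition \ref{prop:known}(a)
bounds $n$.
\end{proof}

\subsection{Two sources of long chains}
We call two cycles \emph{separated} if they are disjoint and no edge joins them.

\begin{lem}\label{lem:cycles}
A bounded graph has no infinite sequence of cycles $Z_1,Z_2,\dots$, repetitions
allowed, such that for every $t$ there is no edge between $Z_t\cap X$ and
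$Z_{t+1}\cap Y$. In particular, it has no two separated cycles.
\end{lem}

\begin{proof}
Let $G_t$ be the $Y\times X$ matrix with entries $1$ and $-1$ alternately along the
edges of $Z_t$, and $0$ elsewhere. Let $F_t$ be the $X\times Y$ matrix with entry $1$ on
$(Z_t\cap X)\times(Z_{t+1}\cap Y)$, and $0$ elsewhere. All rows and columns of $G_t$ sum
to zero, so $G_tF_t=0$ and $F_tG_{t+1}=0$. Together with the endpoints of one edge from
each cycle, the matrices $G_1,F_1,G_2,F_2,\dots$ form chains of every length. For the
last claim, let the sequence alternate between the two cycles.
\end{proof}

\begin{lem}\label{lem:MK}
A $3$-regular bipartite graph with $|X|=|Y|=8$ and no $4$-cycle is not bounded.
\end{lem}

\begin{proof}
Call an $X\times Y$ matrix \emph{special} if it has rank at most $5$ and its support is
exactly the set of edges. We first find one such matrix. The graph is the incidence
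graph of the unique configuration $8_3$, that of M\"obius and Kantor
\cite[Chapter 2]{Gru09}. So we may index the vertices modulo $8$ in such a way that
$y_j$ has neighbours $x_j,x_{j+1},x_{j+3}$. We use the classical realisation of this
configuration. Choose $c\in\K$ with $c^2-c+1=0$, and note that $c\neq0,1$. Let
$u_0,u_1,u_2$ be a basis of $\K^3$ and put
\[
u_3=u_0+u_1,\quad u_4=u_1+u_2,\quad u_5=cu_2+u_3,\quad
u_6=(1-c)u_3+cu_4,\quad u_7=u_5-u_4.
\]
In coordinates, $u_5=(1,1,c)$, $u_6=(1-c,1,c)$ and $u_7=(1,0,c-1)$. Hence also
\[
u_5-u_6=cu_0,\qquad u_6-u_1=(1-c)u_7,\qquad u_7=u_0+(c-1)u_2.
\]
These eight relations among vectors spanning $\K^3$ are the columns of a special matrix.

Now let $F$ be any special matrix and $W=\ker F\subseteq\K^Y$, so $\dim W\geq3$. If
$w\in W$ is nonzero at $y$, then each neighbour of $y$ has another neighbour at which
$w$ is nonzero. As there is no $4$-cycle, $w$ has at least four nonzero coordinates.

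Consider a path $y',x,y,x',y''$ in the graph. An element of $W$ which vanishes at
$y,y',y''$ vanishes at all five vertices adjacent to $x$ or $x'$, and so is zero.
Therefore evaluation at $y,y',y''$ is an isomorphism $W\to\K^3$. It follows that the
elements of $W$ vanishing at the neighbours of $x$ form a line $\K g_x$, and that
$g_x,g_{x'}$ is a basis of the plane $W_y=\{w\in W\mid w(y)=0\}$. Since
$W_y\neq W_{y'}$, the vectors $g_x$ span $W$.

The $Y\times X$ matrix $G$ with columns $g_x$ thus has rank $3$ and no zero row. It is
supported on non-edges, and $FG=0$. For each $y$, the three vectors $g_x$ with $x\sim y$
are pairwise independent in the plane $W_y$, so they satisfy a relation with three
nonzero coefficients. These relations are the columns of a special matrix $F'$ with
$GF'=0$. Iterating gives a sequence $F,G,F',G',\dots$. None of these matrices has a zero
row, so we can choose $v_0,v_1,\dots$ successively and obtain chains of every length.
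\end{proof}

\begin{remark}
The incidence matrix $R$ of the Fano plane satisfies $RR^T=R^TR=2I+J$, where $J$ is the
all-ones matrix. In characteristic $2$, the matrices $R,J-R^T,R,J-R^T,\dots$ therefore
form chains of every length. So case (c) of Theorem \ref{thm:B} does not occur in
characteristic $2$.
\end{remark}

\appendix

\section{Classification in the semi-regular and the edge-transitive case}\label{app}

We prove Theorem \ref{thm:B}. Put $B=B_\Lambda$. By Proposition \ref{prop:known}(b),
either we are in case (a), or every vertex has at least two neighbours and two
non-neighbours. We assume the latter.

\subsection{Semi-regular case}
By Theorem \ref{thm:A}, Corollary \ref{cor:four} and Proposition \ref{prop:bounded}, we
know that $1\leq p\leq4$, that $p=4$ forces $r=s=4$, and that $B$ is bounded. We use
only these properties and the degree bounds. They are preserved by interchanging $X$
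and $Y$ and by taking the bipartite complement, because
\[
p=r+s-\Sigma_1(r-\Sigma_2)=r+s-\Sigma_2(s-\Sigma_1).
\]
The list (b)--(e) is also closed under these operations. As $\Sigma_1/s=\Sigma_2/r$, we
may assume that $2\Sigma_2\leq r$ and $\Sigma_2\leq\Sigma_1$. Then
\[
0<p\leq r\Sigma_1\Bigl(\frac1{\Sigma_1}+\frac1{\Sigma_2}-\frac12\Bigr),
\]
and so $\Sigma_2\in\{2,3\}$.

\subsubsection*{The case $\Sigma_2=2$}
Here $B$ is the subdivision of a loopless $\Sigma_1$-regular multigraph $H$ on $r\geq4$
vertices, and
\[
(r-4)(\Sigma_1-2)=8-2p.
\]
Let $g$ be the girth of $H$, where two parallel edges count as a cycle. Deleting the
vertices of a shortest cycle leaves $r-g$ vertices and at least
\[
r\Sigma_1/2-g(\Sigma_1-1)=(r-g)+(\Sigma_1-2)(r/2-g)
\]
edges. If $g\leq r/2$, then a cycle remains. This gives two separated cycles in $B$,
contrary to Lemma \ref{lem:cycles}. Hence $g>r/2$, and in particular $H$ is simple.

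If $p=4$, then $r=s=4$, so $H=C_4$ and $B=C_8$. Otherwise
$(r-4)(\Sigma_1-2)\in\{2,4,6\}$. For $r=5$ this gives $\Sigma_1\geq4$, so $H=K_5$. For
$r\geq6$ the graph $H$ has no triangle, so $r\geq2\Sigma_1$. This forces $\Sigma_1=3$
and $r\in\{6,8,10\}$. A cubic graph of girth at least $5$ has at least $1+3+6=10$
vertices, and one of girth at least $6$ has at least $2+4+8=14$. So $g>r/2$ leaves only
$r=6$, and then $H=K_{3,3}$.

\subsubsection*{The case $\Sigma_2=3$}
Here $r\geq6$ and $r(2\Sigma_1-3)=9\Sigma_1-3p$. If $r\geq7$, then $5\Sigma_1\leq18$, so
$\Sigma_1=3$ and $r=s=9-p$. This leaves three possibilities.
\begin{itemize}
\item $r=6$. Each vertex is adjacent to exactly half of the opposite class. So two
vertices of the same class have as many common neighbours as common non-neighbours.
There is a $4$-cycle, since $3s\geq18>\binom62$. For any $4$-cycle $Z$, the two vertices
of $Z\cap X$ have two common non-neighbours $y,y'$. In turn $y,y'$ have two common
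non-neighbours, hence two common neighbours, and so they lie on a $4$-cycle. Iterating
contradicts Lemma \ref{lem:cycles}.

\item $r=s=7$. For any $4$-cycle $Z$, the two vertices of $Z\cap X$ have three common
non-neighbours. Their neighbourhoods are triples among the other five vertices of $X$.
Three triples meeting pairwise in at most one point cover at least six points, so two of
these non-neighbours lie on a common $4$-cycle. Iterating again contradicts Lemma
\ref{lem:cycles}. Hence $B$ has no $4$-cycle. The neighbourhoods of the $y_j$ then cover
each pair in $X$ exactly once, so they are the lines of the Fano plane, and $B$ is the
Heawood graph.

\item $r=s=8$. By Lemma \ref{lem:MK} there is a $4$-cycle $Z$. Deleting it leaves $12$
vertices and $16$ edges. Now delete the $m\leq4$ remaining vertices which were adjacent
to $Z$; each has degree at most $2$ at this stage. This leaves $12-m$ vertices and at
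least $16-2m\geq12-m$ edges. So there is a cycle separated from $Z$, contrary to Lemma
\ref{lem:cycles}.
\end{itemize}
This settles the semi-regular case. It includes the regular case, since the graphs in
(d) and (e) are not regular.

\subsection{Edge-transitive case}
All degrees are at least $2$, so each component of $B$ contains a cycle. By Proposition
\ref{prop:bounded} and Lemma \ref{lem:cycles}, the graph $B$ is connected. By
edge-transitivity, the endpoints of every edge have the same unordered pair of degrees.
Two vertices with a common neighbour therefore have equal degree. As $B$ is connected,
it is semi-regular, and the previous case applies. This completes the proof of Theorem
\ref{thm:B}. \qed

\end{document}
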